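\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On thin complementary bases of the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct sets $B,B'$ with $O((\log x)^{2/3})$ and $O((\log x)^{1/2})$ elements up to $x$ such that every large integer is a prime plus three elements of $B$, and a prime plus four elements of $B'$. These bounds improve Vu's $O(\log x)$, and they are optimal in Cram\'er's model.
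\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\cP$ be the set of primes. A set $B$ of nonnegative integers is a \emph{complementary basis of order $h$} of $\cP$ if every large integer can be written as $p+b_1+\dots+b_h$ with $p\in\cP$ and $b_i\in B$. How thin can such a set be? Counting shows that it has $\gg(\log x)^{1/h}$ elements up to $x$.

For $h=1$ the problem goes back to Lorentz \cite{Lo} and Erd\H{o}s \cite{Er}. In 1954 Erd\H{o}s found a set with $O((\log x)^2)$ elements up to $x$, and this bound has not been improved. Ruzsa \cite{Ru} showed that slightly more than $\log x$ elements suffice to represent almost all integers. Lower bounds are studied in \cite{Ru} and in recent work of Radomskii \cite{Ra}. Higher orders were taken up by Vu \cite{Vu}, who obtained $O(\log x)$ for $h=2$, and hence for every $h\ge2$. Dai and Pan \cite{DP} proved a version of his theorem in which $B$ consists of primes.
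\\\\
\textbf{Notation}. We write $B(x)=|B\cap[1,x]|$, and $hB$ for the set of sums of $h$ elements of $B$. The letter $p$ denotes a prime. We put $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise. As usual $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. An \emph{interval} is a set of consecutive integers. The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute.

\medskip
The theorems of Erd\H{o}s and Vu are the cases $h=1$ and $h=2$ of the bound
\begin{equation}\label{target}
B(x)\ll(\log x)^{2/h}.
\end{equation}
They leave open whether \eqref{target} can be attained for any $h\ge3$. As far as we know, even $B(x)=o(\log x)$ had not been obtained for any order. The usual method stops at $\log x$ for a simple reason. If the elements of $B$ are selected independently with small probabilities, and $B(n)$ has expectation $o(\log n)$, then $B\cap[1,n]$ is empty with probability $n^{-o(1)}$. So the probability that $n$ has no representation is too large to be summed over $n$.

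In Section~\ref{construction} we establish \eqref{target} for $h=3$ and $h=4$.

\begin{thm}\label{thm3}
There exists $B\subset\N$ with $B(x)\ll(\log x)^{2/3}$ such that $\cP+3B$ contains all sufficiently large integers.
\end{thm}

\begin{thm}\label{thm4}
There exists $B\subset\N$ with $B(x)\ll(\log x)^{1/2}$ such that $\cP+4B$ contains all sufficiently large integers.
\end{thm}

Theorem~\ref{thm4} contains Vu's theorem, as one sees by taking the set $2B$. Likewise, a complementary basis of order $h$ with $B(x)=o((\log x)^{2/h})$ would improve the bound of Erd\H{o}s. In Section~\ref{cramer} we show that no such basis exists for Cram\'er's random model of the primes. For $h\ge5$, adjoining $0$ to the set of Theorem~\ref{thm4} gives the exponent $1/2$. We do not reach \eqref{target} for these orders.

Both theorems come from the following finite statement.

\begin{thm}\label{finite}
There are constants $\eps\in(0,\frac1{100}]$ and $c>0$ with the following property. Let $N$ be large, let $H=\lfloor N^{1-\eps}\rfloor$, and let $k$ be an integer with $(\log N)^{1/4}\le k\le c(\log N)^{1/2}$. Then there are sets of integers $U,V,D,F\subset(H,2H]$ with
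$$
|U|,|V|\ll k,\qquad |D|,|F|\ll\frac{\log N}{k},
$$
such that $\cP+U+V+D+F$ contains every integer in $[9H,N]$.
\end{thm}

The four sets are chosen one after the other. We first arrange that $\cP+U+V$ meets every difference set $E-X$ in about the expected proportion, whenever $E$ and $X$ have density at least $e^{-k}$ in intervals of length $H$. A random element of $D$ or $F$ then fails to do its job with probability at most $e^{-k}$. This is why $O(k^{-1}\log N)$ such elements suffice.

\medskip\noindent
Section~\ref{tools} collects the tools we need.

\medskip\noindent
In Section~\ref{rough} we choose $U$ and $V$. This step involves only the integers without small prime factors.

\medskip\noindent
In Section~\ref{primes} we compare the primes with those integers in short intervals.

\section{\bf Some basic results on sieves and exponential sums}\label{tools}

The following notation is used throughout the proof of Theorem~\ref{finite}. We suppose that $0<\eps\le1/100$, that $N$ is large in terms of $\eps$ and $c$, and that $k$ and $H$ are as in that theorem. We put
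$$
L=\log N,\qquad Q=N^{1/100},\qquad z=e^{12k},\qquad \cH=(H,2H]\cap\Z .
$$
Thus $z=N^{o(1)}$, while $e^k$ exceeds every fixed power of $L$. Finitely many quantities of size $\exp(O(k^2))$ will occur, with implied constants independent of $\eps$ and $c$. We take $c\le1$ so small that they are all at most $Q^{1/3}$. The value of $\eps$ is fixed in Section~\ref{primes}.

Let $r(n)=1$ if $n$ has no prime factor $p\le z$, and $r(n)=0$ otherwise. The mean value of a periodic function $f$, of one or several variables, is denoted by $\M f$. By Mertens' theorem,
$$
\sigma:=\M r=\prod_{p\le z}\Big(1-\frac1p\Big)\asymp\frac1k .
$$
For a function $f$ on an interval $I$ we write
$$
f_I(\theta)=\sum_{n\in I}f(n)e(-\theta n),\qquad \|f\|_I=\sup_\theta|f_I(\theta)|.
$$

\begin{lemma}\label{bilinear}
If $E,X\subset\Z$ are nonempty and $E-X\subset I$, then
$$
\Big|\frac1{|E||X|}\sum_{\xi\in E}\sum_{x\in X}f(\xi-x)\Big|\le\frac{\|f\|_I}{\sqrt{|E||X|}} .
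$$
\end{lemma}

\begin{proof}
The double sum equals $\int_0^1f_I(\theta)\sum_{\xi\in E}e(\theta\xi)\sum_{x\in X}e(-\theta x)\,d\theta$. Apply the Cauchy--Schwarz inequality and Parseval's identity.
\end{proof}

We say that a function $f$ on $\Z^j$ has \emph{level} $R$ if $f=\sum_i\alpha_if_i$, where $\sum_i|\alpha_i|\le R$, $|f_i|\le1$, and each $f_i$ has some period $q_i\le R$ in all of its variables. If $f,f'$ have levels $R,R'\ge1$, then $f+f'$ has level $R+R'$ and $ff'$ has level $RR'$. When $j=1$, such a function has a Fourier expansion
$$
f(n)=\sum_\gamma\widehat f(\gamma)e(\gamma n),\qquad|\widehat f(\gamma)|\le R,
$$
where $\gamma$ runs over the at most $R^2$ fractions modulo $1$ with denominator at most $R$. For any $\theta$, all of these fractions except a nearest one satisfy $\|\gamma-\theta\|\ge1/(2R^2)$.

\begin{lemma}\label{level}
Let $f$ have level $R$ on $\Z^j$, and let $I$ be an interval. The average of $f$ over $I^j$ is $\M f+O(jR^2/|I|)$. If $j=1$, then also
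$$
\|f\|_I\le|I|\max_\gamma|\widehat f(\gamma)|+R^5 .
$$
\end{lemma}

\begin{proof}
In the average of $f_i$, replace $I$ by a full period, one variable at a time. Each replacement costs $O(q_i/|I|)$. For the second assertion, insert the Fourier expansion in $f_I(\theta)$. Every fraction other than the nearest one gives a geometric sum of modulus at most $R^2$.
\end{proof}

We use the fundamental lemma of the sieve in dimension at most two.

\begin{lemma}[{\cite[Lemma 6.8]{FI}}]\label{sieve}
There is a constant $s_0\ge1$ for which the following holds. Let $s\ge s_0$ and $y\ge2$, and let $\mathcal S$ be a set of primes not exceeding $y$. Let $g(n)=n$, or $g(n)=(n-a)(n-b)$ with $a\equiv b\pmod 2$, and let $\varrho(d)$ be the number of roots of $g$ modulo $d$. There are real numbers $|\lambda_d^\pm|\le1$, supported on squarefree $d\le y^s$ composed of primes in $\mathcal S$, such that the functions $\omega^\pm(n)=\sum_{d\mid g(n)}\lambda^\pm_d$ satisfy
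$$
\omega^-(n)\le1_{\{g(n)\text{ has no prime factor in }\mathcal S\}}\le\omega^+(n)
$$
and
$$
\M\omega^\pm=(1+O(e^{-s}))\prod_{p\in\mathcal S}\Big(1-\frac{\varrho(p)}p\Big).
$$
\end{lemma}

Note that $\omega^+\ge0$ and that $\omega^\pm$ have level $y^s$. We also need Gallagher's prime number theorem \cite{Ga}, in the form given by Montgomery and Vaughan.

\begin{lemma}[{\cite[Lemma 4.3]{MV}}]\label{gallagher}
There are constants $c_1,c_2>0$ such that, for $\exp(\sqrt L)\le T\le N^{c_2}$,
$$
\sum_{\chi}\ \max_{x\le N}\ \max_{y\le N}\ \Big(y+\frac NT\Big)^{-1}\Big|\sideset{}{^\#}\sum_{x-y<p\le x}\chi(p)\log p\Big|\ll\exp\Big(-\frac{c_1L}{\log T}\Big),
$$
where $\chi$ runs over the primitive characters of conductor at most $T$. The sign $\#$ modifies at most two terms. For the trivial character one subtracts $\sum1$. There may also be one exceptional real nontrivial character, whose $L$-function has a real zero $\beta_1<1$, and for this character one adds $\sum n^{\beta_1-1}$. Both sums are over the positive integers $n\in(x-y,x]$.
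\end{lemma}

The last tool is Vinogradov's estimate in short intervals (cf.\ \cite{BP}). We include the proof of the version that we need.

\begin{lemma}\label{minor}
Let $I\subset[H,N]$ be an interval with $|I|\le2H$. Then $\vartheta_I(\theta)\ll Hz^{-1/3}$, unless $\theta$ is within $Nz/H^2$ of a fraction with denominator at most $z$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le H^2/(Nz)$ and $|\theta-a/q|\le Nz/(qH^2)$. We may suppose that $q>z$. Replacing $\vartheta$ by the von Mangoldt function costs $O(\sqrt NL)$. We then apply Vaughan's identity with both parameters equal to $N^{1/3}$; see \cite[Lemma 2.2 and \S3.1]{Va} for this identity and the standard bounds used below. The type I sums are
$$
\ll L^2\sum_{d\le N^{2/3}}\min\Big(\frac Hd,\frac1{\|d\theta\|}\Big)\ll L^3\Big(\frac Hq+N^{2/3}+q\Big).
$$
There remain $O(L)$ sums
$$
S=\sum_{M<m\le2M}\alpha_m\sum_{l:\ ml\in I}\beta_l\,e(-\theta ml),\qquad N^{1/3}\le M\le N^{2/3},
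$$
where $|\alpha_m|\ll L$ and $|\beta_l|$ is at most the number of divisors of $l$. Choose $x\in[H,N]$ with $I\subset[x,3x]$, so that $l\asymp x/M$. If $ml,ml'\in I$, then $|l-l'|\le2H/M$. For given $l,l'$, the variable $m$ runs over an interval of length $\ll HM/x$. Apply the Cauchy--Schwarz inequality in $m$, and use $|\beta_l\beta_{l'}|\le|\beta_l|^2+|\beta_{l'}|^2$ and $\sum|\beta_l|^2\ll L^3x/M$. This gives
\begin{align*}
|S|^2&\ll L^5x\sum_{0\le j\le2H/M}\min\Big(\frac{HM}x,\frac1{\|j\theta\|}\Big)\\
&\ll L^6x\Big(\frac H{Mq}+1\Big)\Big(\frac{HM}x+q\Big)\ll L^6\Big(\frac{H^2}q+HN^{2/3}+Nq\Big).
\end{align*}
As $z<q\le H^2/(Nz)$, we obtain $\vartheta_I(\theta)\ll L^4Hz^{-1/2}\ll Hz^{-1/3}$.
\end{proof}

\section{\bf Translates of the integers without small prime factors}\label{rough}

Let $\chi_1$ be any real primitive character of conductor $q_1$, with $3\le q_1\le z$. It will later account for a possible exceptional zero. Put
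$$
r_1(n)=r(n)1_{\{\chi_1(n)=-1\}}.
$$

\begin{prop}\label{UV}
There is a constant $K\ge1$, independent of $\eps$ and $\chi_1$, and there are sets $U,V\subset\cH$ with $|U|\ll k$ and $|V|=4k$, with the following property. Let $C=U+V$ and
$$
G(n)=\sum_{a\in C}r(n-a),\qquad G_1(n)=\sum_{a\in C}r_1(n-a).
$$
In every interval $I$ with $|I|\le2H$, all but $O(e^{-4k}H)$ integers $n$ satisfy
\begin{equation}\label{good}
G_1(n)\ge2k\quad\text{and}\quad G(n)\le Kk .
\end{equation}
\end{prop}

\begin{proof}
There are too many intervals to treat them one by one. We shall instead majorize the exceptional set by a function of level $Q$ with small mean value.

Let $s$ and $A$ be large constants. Lemma~\ref{sieve} gives a function $\omega\ge r$ with $\M\omega\le2\sigma$. Apply that lemma also to the primes $p\le z$ not dividing $q_1$, and multiply the resulting functions by $1_{\{\chi_1(n)=-1\}}$, whose mean value is $\varphi(q_1)/(2q_1)$. By the Chinese remainder theorem we obtain functions
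$$
\omega_1^-\le r_1\le\omega_1^+,\qquad\M\omega_1^\pm=(1+O(e^{-s}))\frac\sigma2 .
$$
The functions $\omega$ and $\omega_1^\pm$ have level $z^{s+1}$.

\medskip
\noindent
\emph{Choice of $U$.} Put $m=\lceil A/\sigma\rceil$ and $\mu=m\sigma/2$. For integers $u_1,\dots,u_m$ define
\begin{align*}
\Phi(n)&=1-\frac2\mu\sum_i\omega_1^-(n-u_i)+\frac1{\mu^2}\sum_i\omega_1^+(n-u_i)\\
&\qquad+\frac1{\mu^2}\sum_{i\ne i'}\omega_1^+(n-u_i)\omega_1^+(n-u_{i'}),\\
\Gamma(n)&=\prod_i\big(1+\omega(n-u_i)\big).
\end{align*}
Since $r_1^2=r_1$, we have
\begin{equation}\label{Phi}
\Phi(n)\ge\Big(1-\frac1\mu\sum_ir_1(n-u_i)\Big)^2 .
\end{equation}
As functions of $(n,u_1,\dots,u_m)$, the mean values of $\Phi$ and $\Gamma$ are respectively $O(e^{-s}+A^{-1})$ and $(1+\M\omega)^m\le e^{2A+2}$. Fix $s$ and $A$ so that the first is at most $e^{-4}/4$. Then $m\ll k$. The function $\Phi$ has level $z^{O(1)}$, and $\Gamma$ has level $\exp(O(k^2))\le Q$.

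Choose the $u_i$ independently and uniformly in $\cH$. By Lemma~\ref{level} and Markov's inequality, with probability at least $1/2-o(1)$ they are distinct and the mean values over $n$ alone satisfy
$$
\M\Phi\le e^{-4},\qquad\M\Gamma\le K_1:=4e^{2A+2}.
$$
We fix such a choice and let $U=\{u_1,\dots,u_m\}$.

\medskip
\noindent
\emph{Choice of $V$.} Put $j=4k$. For integers $v_1,\dots,v_j$ define
$$
\Psi_1(n)=\sum_{\substack{S\subset\{1,\dots,j\}\\|S|=2k}}\ \prod_{l\in S}\Phi(n-v_l),
$$
and let $\Psi_2(n)$ be the $j$-th elementary symmetric function of the $mj$ numbers $\omega(n-u_i-v_l)$. Both functions are nonnegative, and $\Psi_2(n)\le\prod_l\Gamma(n-v_l)$. Their mean values as functions of $(n,v_1,\dots,v_j)$ therefore satisfy
$$
\M\Psi_1\le2^{4k}e^{-8k}\le e^{-4k},\qquad\M\Psi_2\le K_1^j .
$$
Each of them is a sum of $\exp(O(k\log k))$ products of $O(k)$ functions of level $z^{O(1)}$. Hence
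$$
\Psi=\Psi_1+(eK_1)^{-j}\Psi_2
$$
has level $\exp(O(k^2))\le Q$ and mean value at most $2e^{-4k}$.

Choose the $v_l$ independently and uniformly in $\cH$. As before, with probability at least $1/2-o(1)$ the sums $u_i+v_l$ are all distinct and the mean value of $\Psi$ over $n$ is at most $6e^{-4k}$. We fix such a choice and let $V=\{v_1,\dots,v_j\}$. By Lemma~\ref{level},
$$
\sum_{n\in I}\Psi(n)\ll e^{-4k}H\qquad\text{for every interval $I$ with }|I|\le2H .
$$

It remains to check that $\Psi(n)\ge1$ whenever \eqref{good} fails, where $K=4eK_1$. If $G_1(n)<2k$, then $\sum_ir_1(n-v_l-u_i)=0$ for at least $2k$ indices $l$. For these indices $\Phi(n-v_l)\ge1$ by \eqref{Phi}, so $\Psi_1(n)\ge1$. If $G(n)>Kk=eK_1j$, then
$$
\Psi_2(n)\ge\binom{G(n)}j\ge\Big(\frac{G(n)}j\Big)^j\ge(eK_1)^j .
$$
In both cases $\Psi(n)\ge1$.
\end{proof}

\section{\bf Primes in short intervals and in difference sets}\label{primes}

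We approximate $\vartheta$ by the function $r/\sigma$, corrected by the local biases of the primes towards characters of small conductor. Related approximants appear in the work of Tao and Ter\"av\"ainen \cite{TT} and of Green \cite{Gr}.

In this section $\chi$ runs over the primitive characters of conductor at most $z$, including the trivial one. Put $Y=\lfloor N^{1-3\eps}\rfloor$ and, for $H\le n\le N$,
$$
a_\chi(n)=\frac1Y\sum_{n-Y<m\le n}\vartheta(m)\overline\chi(m),\qquad
\nu(n)=\frac{r(n)}\sigma\sum_\chi\chi(n)a_\chi(n).
$$
The function $\nu$ is real, since conjugate characters give conjugate terms.

Apply Lemma~\ref{gallagher} with $T=N^{4\eps}$, noting that $Y\ge N/T$. If there is an exceptional character and its conductor is at most $z$, call it $\chi_1$ and put $\kappa(n)=Y^{-1}\sum_{n-Y<m\le n}m^{\beta_1-1}$. Otherwise let $\chi_1$ be the nontrivial character modulo $3$ and put $\kappa(n)=0$. In both cases $0\le\kappa(n)\le1$, and
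$$
\sum_\chi\big|a_\chi(n)-1_{\{\chi=1\}}+\kappa(n)1_{\{\chi=\chi_1\}}\big|\ll e^{-c_1/(4\eps)} .
$$
We now fix $\eps\le\min(1/100,c_2/4)$ so small that the left side is at most $1/K$, with $K$ as in Proposition~\ref{UV}. It follows that, for $H\le n\le N$,
\begin{equation}\label{nu}
\sum_\chi|a_\chi(n)|\le3,\qquad\nu(n)\ge\frac1\sigma\Big(r_1(n)-\frac{r(n)}K\Big).
\end{equation}

\begin{prop}\label{approx}
For every interval $I\subset[H,N]$ with $|I|\le2H$, we have
$$
\|\vartheta-\nu\|_I\ll Hz^{-1/3}.
$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{sieve} with $g(n)=n$, the primes $p\le z$, and $s=3\log z$. The functions $\omega^\pm$ have level $\exp(O(k^2))\le Q^{1/3}$, and $0\le\omega^+-r\le\omega^+-\omega^-$. By Lemma~\ref{level},
\begin{equation}\label{close}
\M(\omega^+-r)\ll\sigma z^{-3},\qquad\sum_{n\in I}(\omega^+(n)-r(n))\ll\sigma Hz^{-3}.
\end{equation}
In view of \eqref{nu}, replacing $r$ by $\omega^+$ in the definition of $\nu$ changes $\nu_I(\theta)$ by $O(Hz^{-3})$.

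Let $b_\chi(\gamma)$ be the Fourier coefficient of the periodic function $r\chi/\sigma$ at a reduced fraction $\gamma=a/q$. It vanishes unless all prime factors of $q$ are at most $z$ and the conductor of $\chi$ divides $q$. In that case
$$
b_\chi(\gamma)=\frac1{\varphi(q)}\sum_{\substack{n\bmod q\\(n,q)=1}}\chi(n)e(-\gamma n).
$$
The bound for Gauss sums and the orthogonality of characters give
\begin{gather}
|b_\chi(\gamma)|\le\frac{\sqrt q}{\varphi(q)}\ll q^{-1/3},\label{gauss}\\
\sum_\chi b_\chi(\gamma)\overline\chi(m)=e(-\gamma m)\qquad\text{if $q\le z$ and $(m,q)=1$}.\label{orth}
\end{gather}
The function $\omega^+\chi/\sigma$ has level $Q$, and by \eqref{close} its Fourier coefficients are $b_\chi(\gamma)+O(z^{-3})$.

Fix $\theta$. Let $\gamma=a/q$ be a fraction nearest to $\theta$ among those with denominator at most $Q$, and put $\beta=\gamma-\theta$. Insert the Fourier expansion of $\omega^+\chi/\sigma$. Since $|a_\chi(n+1)-a_\chi(n)|\le2L/Y$, partial summation shows that each fraction $\gamma'\not\equiv\gamma\pmod1$ in this expansion satisfies
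$$
\sum_{n\in I}a_\chi(n)e((\gamma'-\theta)n)\ll\frac{Q^2HL}Y .
$$
These fractions contribute $O(z^2Q^5HL/Y)=O(Hz^{-3})$ in total. Using \eqref{nu} again, we get
\begin{equation}\label{main}
\nu_I(\theta)=\sum_\chi b_\chi(\gamma)\sum_{n\in I}a_\chi(n)e(\beta n)+O(Hz^{-3}).
\end{equation}

Suppose first that $q>z$. Then $\nu_I(\theta)\ll Hz^{-1/3}$ by \eqref{nu}, \eqref{gauss} and \eqref{main}. Since $Nz/H^2<1/(2Q^2)$, no fraction with denominator at most $z$ lies within $Nz/H^2$ of $\theta$. So Lemma~\ref{minor} gives the same bound for $\vartheta_I(\theta)$.

Suppose next that $q\le z$. The primes occurring in $a_\chi(n)$ exceed $z$. By \eqref{orth}, the main term in \eqref{main} is therefore
$$
\sum_{n\in I}\frac{e(\beta n)}Y\sum_{j=0}^{Y-1}\vartheta(n-j)e(-\gamma(n-j))=J(\beta)\vartheta_I(\theta)+O(YL),
$$
where $J(\beta)=Y^{-1}\sum_{j=0}^{Y-1}e(\beta j)$. Hence
$$
\vartheta_I(\theta)-\nu_I(\theta)=(1-J(\beta))\vartheta_I(\theta)+O(Hz^{-3}).
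$$
If $|\beta|\le Nz/H^2$, then $1-J(\beta)\ll Y|\beta|\ll zN^{-\eps}$, and the trivial bound $|\vartheta_I(\theta)|\le2HL$ suffices. Otherwise we use $|J(\beta)|\le1$ and Lemma~\ref{minor}.
\end{proof}

Let $C=U+V$ be given by Proposition~\ref{UV} for the character $\chi_1$ above. Then $C\subset(2H,4H]$ and $|C|\ll k^2\le L$. The main result of this section is the following.

\begin{prop}\label{key}
There is a constant $c_0\in(0,1)$ with the following property. Let $9H\le n\le N$, and let $E\subset n-\cH$ and $X\subset\cH$ each have at least $e^{-k}H$ elements. If $\xi\in E$ and $x\in X$ are chosen independently and uniformly, then
$$
\PP(\xi-x\in\cP+C)\ge c_0\frac{k^2}L .
$$
\end{prop}

Until the end of the section we keep these hypotheses and write $w=\xi-x$. This random variable lies in the interval $I=[n-4H,n-2H)$, and $I-a\subset[H,N]$ for all $a\in C$. It takes each value with probability at most $1/|E|$. Together with Lemma~\ref{bilinear}, this gives for any function $f$ on $I$
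\begin{equation}\label{transfer}
\E|f(w)|\le\frac{e^k}H\sum_{m\in I}|f(m)|,\qquad|\E f(w)|\le\frac{e^k}H\|f\|_I .
\end{equation}
We first bound the probability of a pair of primes.

\begin{lemma}\label{pairs}
For distinct $a,b\in C$ we have
$$
\PP(w-a\in\cP,\ w-b\in\cP)\ll\frac{k^2}{L^2}\,\E\big(r(w-a)r(w-b)\big)+e^{-10k}.
$$
\end{lemma}

\begin{proof}
We may suppose that $a\equiv b\pmod2$, as otherwise the left side is zero. Apply Lemma~\ref{sieve} twice with $g(m)=(m-a)(m-b)$. The primes $p\le z$ and $s=3\log z$ give functions $\omega^\pm$. The primes $z<p\le y:=Q^{1/(3s_0)}$ and $s=s_0$ give an upper bound function, which we call $\psi$. All three functions have level $Q^{1/3}$. Since $w-a$ and $w-b$ exceed $y$, the probability in question is at most
\begin{equation}\label{split}
\E\big(\omega^+(w)\psi(w)\big)=\M\psi\cdot\E\,\omega^+(w)+\E\big(\omega^+(w)(\psi(w)-\M\psi)\big).
\end{equation}

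We have $\varrho(p)=2$ except for the $O(L)$ primes dividing $a-b$. As $z>L$,
$$
\M\psi\ll\prod_{z<p\le y}\Big(1-\frac{\varrho(p)}p\Big)\ll\frac{k^2}{L^2}.
$$
Also $\sum_{m\in I}(\omega^+(m)-\omega^-(m))\ll Hz^{-3}$ by Lemma~\ref{level}. So \eqref{transfer} gives
$$
\E\,\omega^+(w)\le\E\big(r(w-a)r(w-b)\big)+O(e^kz^{-3}).
$$

For the last term of \eqref{split}, consider a reduced fraction with denominator $q>1$. The Fourier coefficient of $1_{\{d\mid g(m)\}}$ at this fraction vanishes unless $q\mid d$, and it has modulus at most $\varrho(d)/d$. The corresponding coefficient of $\psi$ thus vanishes unless $q$ is squarefree and composed of primes exceeding $z$. In that case its modulus is at most
$$
\frac{\varrho(q)}q\prod_{p\le y}\Big(1+\frac2p\Big)\ll\frac{L^2}z .
$$
The Fourier coefficients of $\omega^+$ have modulus at most $\M\omega^+\ll1$. Since $\omega^+$ and $\psi$ have coprime periods, all Fourier coefficients of $\omega^+(\psi-\M\psi)$ are $O(L^2/z)$. This function has level $Q$. By Lemma~\ref{level} and \eqref{transfer}, the last term of \eqref{split} is $O(e^kL^2/z)=O(e^{-10k})$.
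\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $R$ be the number of $a\in C$ such that $w-a$ is prime, and put $\lambda=k^2/L\le1$. By Proposition~\ref{UV} and \eqref{transfer}, the inequalities \eqref{good} hold at $w$ with probability $1-O(e^{-3k})$. Since always $0\le G_1\le G\le|C|\ll L$, it follows that
$$
\E\Big(G_1(w)-\frac{G(w)}K\Big)\ge k-o(1),\qquad\E\big(G(w)^2\big)\ll k^2 .
$$
Now $e^kz^{-1/3}=e^{-3k}$. So Proposition~\ref{approx}, \eqref{transfer} and \eqref{nu} give
\begin{align*}
L\,\E R\ge\sum_{a\in C}\E\,\vartheta(w-a)&=\sum_{a\in C}\E\,\nu(w-a)+O(Le^{-3k})\\
&\ge\frac1\sigma\,\E\Big(G_1(w)-\frac{G(w)}K\Big)-o(1)\gg k^2 .
\end{align*}
Thus $\E R\gg\lambda$. On the other hand, summing Lemma~\ref{pairs} over $a\ne b$ yields
$$
\E\big(R(R-1)\big)\ll\frac{k^2}{L^2}\,\E\big(G(w)^2\big)+L^2e^{-10k}\ll\lambda^2 .
$$
Hence $\E(R^2)\ll\E R$. By the Cauchy--Schwarz inequality,
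\[
\PP(R\ge1)\ge\frac{(\E R)^2}{\E(R^2)}\gg\E R\gg\lambda .\qedhere
\]
\end{proof}

\section{\bf Probabilistic construction of thin complementary bases}\label{construction}

\begin{proof}[Proof of Theorem~\ref{finite}]
The sets $U$ and $V$ have been chosen already. Put $\lambda=k^2/L$ and
$$
t=\Big\lceil\frac{8L}{c_0k}\Big\rceil .
$$
Choose $d_1,\dots,d_t,f_1,\dots,f_t$ independently and uniformly in $\cH$, and let $D=\{d_1,\dots,d_t\}$ and $F=\{f_1,\dots,f_t\}$.

Fix an integer $n\in[9H,N]$ and define
$$
E_0=n-\cH,\qquad E_i=E_{i-1}\smallsetminus(\cP+C+d_i)\quad(1\le i\le t).
$$
We call the step $i$ \emph{bad} if
$$
|E_{i-1}|\ge e^{-k}H\quad\text{and}\quad|E_i|>(1-c_0\lambda)|E_{i-1}| .
$$
Condition on $d_1,\dots,d_{i-1}$, and let $X$ be the set of values of $d_i$ which make the step $i$ bad. If $X$ had at least $e^{-k}H$ elements, then the pair $E_{i-1},X$ would contradict Proposition~\ref{key}. So each step is bad with conditional probability at most $e^{-k}$. The probability that at least $t/2$ steps are bad is therefore at most
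$$
2^te^{-kt/2}\le e^{-kt/4}\le N^{-2}.
$$

Suppose that fewer than $t/2$ steps are bad. Then $|E_t|\le e^{-k}H$. Indeed, otherwise every step that is not bad multiplies the cardinality by at most $1-c_0\lambda$, and this gives $|E_t|\le e^{-c_0\lambda t/2}H\le e^{-4k}H$, a contradiction.

The numbers $n-f_i$ are uniform in $E_0$, and they are independent of one another and of $D$. When $|E_t|\le e^{-k}H$, the probability that they all belong to $E_t$ is at most $e^{-kt}\le N^{-2}$. If one of them does not belong to $E_t$, then $n\in\cP+C+D+F$.

Thus each $n\in[9H,N]$ lies outside $\cP+U+V+D+F$ with probability at most $2N^{-2}$. With positive probability there is no such $n$.
\end{proof}

We pass to infinite sets by joining finite blocks, as in \cite{Ru}.

\begin{proof}[Proof of Theorems~\ref{thm3} and~\ref{thm4}]
Let $N_0$ be large, and define $N_{i+1}$ by $N_{i+1}^{1-\eps/2}=N_i$. Then $9N_{i+1}^{1-\eps}\le N_i$. So the ranges $[9H,N]$ of Theorem~\ref{finite}, taken for $N=N_1,N_2,\dots$, cover all large integers.

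For Theorem~\ref{thm3}, apply Theorem~\ref{finite} with $N=N_i$ and $k=\lfloor(\log N_i)^{1/3}\rfloor$, and put
$$
B_i=(U+V)\cup D\cup F,\qquad\alpha=2/3 .
$$
For Theorem~\ref{thm4}, take $k=\lfloor c(\log N_i)^{1/2}\rfloor$ and put
$$
B_i=U\cup V\cup D\cup F,\qquad\alpha=1/2 .
$$
In both cases $|B_i|\ll(\log N_i)^\alpha$, and all elements of $B_i$ exceed $\sqrt{N_i}$. The set $B=\bigcup_{i\ge1}B_i$ is a complementary basis of order $3$ in the first case and of order $4$ in the second. Since the numbers $\log N_i$ form a geometric progression,
\[
B(x)\ll\sum_{N_i\le x^2}(\log N_i)^\alpha\ll(\log x)^\alpha .\qedhere
\]
\end{proof}

\section{\bf Optimality in Cram\'er's model}\label{cramer}

Let $\mathcal R$ be the random set which contains each integer $n\ge3$ independently with probability $1/\log n$. A standard union bound shows that the exponent $2/h$ cannot be lowered for $\mathcal R$, even if $B$ is chosen after $\mathcal R$ is known.

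\begin{prop}
Almost surely, there is no $h\ge1$ and no set $B$ of nonnegative integers with $B(x)=o((\log x)^{2/h})$ such that $\mathcal R+hB$ contains all large integers.
\end{prop}

\begin{proof}
Let $N$ be a large integer and $L=\log N$. Fix $A\subset[0,2N]$ with $|A|\le L^2/10$. We can greedily select at least $N/L^5$ integers $n\in(N,2N]$ such that the sets $n-A$ are pairwise disjoint and avoid $[1,\sqrt N]$. These sets miss $\mathcal R$ independently, each with probability at least $(1-2/L)^{L^2/10}\ge N^{-1/4}$. So $\mathcal R+A$ contains $(N,2N]$ with probability at most $\exp(-N^{3/4}/L^5)$.

There are $\exp(O(L^3))$ choices of $A$. By the Borel--Cantelli lemma, almost surely no such $A$ has this covering property once $N$ is large. It remains to note that $A=hB\cap[0,2N]$ has at most $(B(2N)+1)^h=o(L^2)$ elements.
\end{proof}

\begin{rmk}
Our argument stops at the exponent $1/2$ because of the restriction $k\le c\sqrt{\log N}$, which keeps the sieve functions of Sections~\ref{rough} and~\ref{primes} at a level below $Q$. The bound \eqref{target} for $h\ge5$ remains open. So does the question whether the primes themselves have a complementary basis of order $h$ with $B(x)=o((\log x)^{2/h})$.
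\end{rmk}

\end{document}
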